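# Collisions of random walks are stable under finite modifications but not under bounded time changes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that changing finitely many vertices and edges of a recurrent graph does not affect whether independent random walks on it collide infinitely often. This answers a question of Barlow, Peres and Sousi. The result holds for any number of walkers, with arbitrary degrees and conductances. In contrast, we show that on bounded-degree graphs the collision property is not invariant under rough isometries, and that it can differ between the constant-speed and variable-speed walks. The latter settles a case left open by Astoquillca. We also answer a question of Krishnapur and Peres about combs.

## 1. Introduction

The graphs on which we run walks are infinite, connected and locally finite. A *network* $G=(V,c)$ is such a graph, possibly with loops, with positive symmetric conductances on its edges. Its random walk has kernel $P(x,y)=c(x,y)/\pi(x)$, where $\pi(x)=\sum_yc(x,y)$. Unit conductances give the discrete-time simple random walk (SRW).

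Start $k\ge2$ independent walks at a common vertex. A *collision* occurs when all $k$ are at the same vertex at the same time. The network has the *infinite* (respectively *finite*) *$k$-collision property* if the set of collision times is almost surely unbounded (respectively bounded). We omit $k$ when $k=2$.

We use the same terms for two continuous-time walks on a graph. The constant-speed walk (CSRW) takes SRW steps at rate 1. The variable-speed walk (VSRW) crosses each incident edge at rate 1.

### Previous work

Krishnapur and Peres [11] found recurrent graphs with the finite collision property. Barlow, Peres and Sousi [2] proved a zero–one law for recurrent graphs and a sufficient Green function condition for infinitely many collisions. The property has since been decided for recurrent reversible random graphs [9] and for many combs [4, 7, 8]. Triple collisions are studied in [4, 5, 6, 7].

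These results need structural assumptions or estimates on the graph. To my knowledge, the following three general questions have remained open.

1. Can adding finitely many vertices and edges to a recurrent graph change its collision property? This is Question 7 of [2]. The difficulty is that the walks return to the modified region infinitely often, and each return changes their relative timing.
2. Does the VSRW on a bounded-degree graph have the same collision property as the SRW? Astoquillca [1] recently proved this for the CSRW. He treats the VSRW when the pair of walks is itself recurrent, and leaves the other case open [1, Section 4].
3. Does $\mathrm{Comb}_v(G,H)$ have the finite collision property for all infinite recurrent $G$ and $H$? This is the first question in [11, Section 4]. The comb is formed by gluing a copy of $H$, at its vertex $v$, to each vertex of $G$.

### Results

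Networks $G=(V,c)$ and $G'=(V',c')$ are *finite modifications* of each other if $c=c'$ on $W\times W$ for some set $W\subset V\cap V'$ that is cofinite in both $V$ and $V'$.

Fix $k\ge2$ and a starting vertex $o\in V\cap V'$. Let $\alpha(A)$ be the probability of a collision at some vertex of $A$, and let $\alpha_\infty$ be the probability of infinitely many collisions. Primes refer to $G'$.

**Theorem 1.** *Let $G$ and $G'$ be finite modifications of each other. There is $C<\infty$ such that*
$$C^{-1}\alpha(A)\le\alpha'(A)\le C\alpha(A)\quad\text{for all }A\subset V\cap V',\qquad C^{-1}\alpha_\infty\le\alpha'_\infty\le C\alpha_\infty .$$
*Thus $G$ has the finite $k$-collision property if and only if $G'$ does. If $G$ is recurrent, then so is $G'$, and $G$ has the infinite $k$-collision property if and only if $G'$ does.*

The last assertion needs recurrence, for a simple parity reason. There is a transient bipartite graph with the infinite collision property [11, Section 1]. If a triangle is attached to it, the walks can leave the triangle for good with opposite parities. Compare also the transient example of Montgomery described in [1].

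**Theorem 2.** *There are recurrent simple graphs $G\subset G'$ with the same vertex set and degrees at most 12, in which every edge of $G'$ joins vertices at $G$-distance at most 2, such that:*

- *(a) the SRW on $G$ has the infinite collision property;*
- *(b) the VSRW on $G'$ has the infinite collision property;*
- *(c) the SRW and the CSRW on $G'$ have the finite collision property.*

By (a) and (c), the collision property is not a bi-Lipschitz invariant. By (b) and (c), it is not invariant under bounded time changes.

By the usual duality [13, Chapter V], the two standard voter models on $G'$ therefore behave differently. If each vertex copies each neighbour at rate 1, every stationary law is a mixture of the consensus states. If each vertex copies a uniformly chosen neighbour at rate 1, there are other stationary laws.

**Theorem 3.** *There is an infinite recurrent tree $H$ of bounded degree, with a vertex $v$, such that $\mathrm{Comb}_v(\mathbb Z,H)$ has the infinite collision property.*

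### Method

Croydon and De Ambroggio [5], following Chen and Chen [4], count only the collisions at well-chosen vertices and bound the first two moments of that count through the heat kernel. We use this idea in the proofs of Theorems 2 and 3.

Theorem 1 uses a similar second moment bound, with a choice of weights. By an argument of Benjamini, Pemantle and Peres [3], the best weights lose only a factor of 2. It therefore suffices to compare the kernels $\sum_nP^n(x,y)^k$, a reduction also used in [1] for $k=2$. The main new step in Theorem 1 is that a finite modification changes the $\ell^k$ norm *in time* of the heat kernel by at most a constant factor, uniformly in $x$ and $y$.

## 2. Tools

We write $f\asymp g$ if $C^{-1}g\le f\le Cg$. Both sides may be infinite.

**Lemma 4** (cf. [2, Proposition 2.1]). *For $k$ independent copies of a recurrent walk started at one vertex, in discrete or continuous time, the set of collision times is unbounded with probability 0 or 1.*

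*Proof.* Let $h(x_1,\dots,x_k)$ be this probability for general starting points, and observe the walks at integer times. Orey's theorem [15] says that $\|P^n(x,\cdot)-P^n(x',\cdot)\|_{TV}\to0$ whenever $x$ and $x'$ lie in the same cyclic class of an irreducible recurrent chain. Since $h$ is bounded and harmonic for the product chain, it is constant on $\mathcal C^k$ for each cyclic class $\mathcal C$.

The martingale $h(X^1_n,\dots,X^k_n)$ is thus deterministic, and hence constant. By Lévy's zero–one law it converges to the indicator of the event. ∎

For a network, put
$$\Gamma(x,y)=\sum_{n\ge0}P^n(x,y)^k .$$
This is the expected number of collisions at $y$ when all walks start at $x$. The diagonal states of the product chain communicate, so $\Gamma$ is either finite everywhere or infinite everywhere.

**Lemma 5** (weighted second moment; see [3]). *Suppose $\Gamma$ is finite, and let $A$ be finite and nonempty. For nonzero $w:A\to[0,\infty)$, put*
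$$S_1(w)=\sum_{x\in A}\Gamma(o,x)w(x),\qquad S_2(w)=\sum_{x,y\in A}\Gamma(o,x)w(x)\Gamma(x,y)w(y).$$
*Then $\alpha(A)\le\sup_wS_1(w)^2/S_2(w)\le2\alpha(A)$.*

*Proof.* Let $Z$ count the collisions in $A$, giving weight $w(y)$ to each collision at $y$. Then $\mathbb EZ=S_1(w)$, and the Markov property gives $\mathbb EZ^2\le2S_2(w)$. The upper bound follows from $\mathbb P(Z>0)\ge(\mathbb EZ)^2/\mathbb EZ^2$.

Now let $w(y)$ be the probability that walks started at $y$ have no collision in $A$ after time 0. There are almost surely finitely many collisions in $A$. Decomposing at the last one shows that $\sum_y\Gamma(x,y)w(y)$ is the probability of a collision in $A$ for walks started at $x$. This equals 1 for $x\in A$. Hence $S_2(w)=S_1(w)=\alpha(A)$, which gives the lower bound. ∎

### Standard estimates

The rest of this section is used only for Theorems 2 and 3. Consider the SRW, CSRW or VSRW on a recurrent graph with degrees at most 12. Let $\mu=\deg$ for the first two walks and $\mu=1$ for the third. In discrete time, integrals over time mean sums. Write $R$ for effective resistance.

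For a proper subset $D$ of the vertices, let $\tau_D$ be the exit time, and put
$$p^D_t(x,y)=\frac{\mathbb P_x(X_t=y,\ t<\tau_D)}{\mu(y)},\qquad g_D(x,y)=\int_0^\infty p_t^D(x,y)\,dt .$$
We use the following standard facts.

**(F1)** The kernel $g_D$ is symmetric and is the same for all three walks. It satisfies $g_D(x,y)\le g_D(y,y)=R(y,D^c)$. The expected time spent at $y$ before $\tau_D$, starting from $x$, is $g_D(x,y)\mu(y)$. See [14, Chapter 2].

**(F2)** For finite $D$, put $t_D=\max_x\mathbb E_x\tau_D$. By (F1) and the Markov property,
$$t_D\le\sum_{y\in D}R(y,D^c)\mu(y),\qquad \mathbb E_x\tau_D^2\le2t_D^2,\qquad \mathbb E_x\tau_D\le t+t_D\,\mathbb P_x(\tau_D>t).$$

**(F3)** For disjoint sets $A,B$ and $x\notin A\cup B$, we have $\mathbb P_x(\text{hit }B\text{ before }A)\le R(x,A)/R(x,B)$. See [14, Exercise 2.36].

**(F4)** For the SRW, $\mathbb P_x(X_t=y)\le Ct^{-1/2}$ with a universal constant. See [16, Corollary 14.6] and [5, Remark 2.3]. The same bound for the CSRW follows by Poisson averaging.

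**(F5)** Effective resistances between vertices of the torus $(\mathbb Z/m\mathbb Z)^3$ are bounded uniformly in $m$. See [12, Chapter 10].

**Lemma 6.** *Run two independent walks, with any initial laws, killed on leaving a finite set $D$. Let $Z$ be the total time they spend at a common vertex of $A\subset D$. Then*
$$\mathbb P(Z>0)\ge\frac{\mathbb EZ}{24\max_{y\in A}R(y,D^c)}.$$

*Proof.* The Markov property gives $\mathbb EZ^2\le2\,\mathbb EZ\,\max_{y\in A}\mathbb E_{y,y}Z$. Also
$$\mathbb E_{y,y}Z\le\int_0^\infty\sum_zp^D_t(y,z)^2\mu(z)^2\,dt\le12\int_0^\infty p^D_{2t}(y,y)\,dt\le12R(y,D^c).$$
Apply the second moment inequality. ∎

## 3. Proof of Theorem 1

Norms and convolutions in this section act on sequences indexed by $n\ge0$. Write $p(x,y)$ for the sequence $p_n(x,y)=P^n(x,y)/\pi(y)$. Put
$$u_n=p_n(o,o),\qquad U(n)=\sum_{j\le n}u_j .$$

Remove from $W$ the vertex $o$ and the finitely many vertices that have a neighbour outside $W$ in either network. After this change, $o\notin W$ and $c(x,\cdot)=c'(x,\cdot)$ for every $x\in W$. Constants may depend on $G,G',W,o$ and $k$.

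**Lemma 7.** *We have $U(n)\asymp U'(n)$ uniformly in $n$. In particular, $G$ is recurrent if and only if $G'$ is.*

*Proof.* Let $\mathcal E(\varphi)=\frac12\sum_{x,y}c(x,y)(\varphi(x)-\varphi(y))^2$. For $0<s<1$, let $g(s)=\sum_ns^nu_n$. The function $\sum_ns^np_n(\cdot,o)$ represents evaluation at $o$ in the inner product $\langle\varphi,(I-sP)\psi\rangle_\pi$. Cauchy–Schwarz therefore gives
$$\frac1{g(s)}=\min\big\{(1-s)\|\varphi\|_\pi^2+s\,\mathcal E(\varphi):\ \varphi\in\ell^2(\pi),\ \varphi(o)=1\big\}.$$

Given such a $\varphi$, define $\varphi'=\varphi$ on $W$ and $\varphi'=1$ on $V'\setminus W$. Since $\|\varphi\|_\pi^2\ge\pi(o)$,
$$\|\varphi'\|_{\pi'}^2\le\|\varphi\|_\pi^2+\pi'(V'\setminus W)\le C\|\varphi\|_\pi^2 .$$
Moreover,
$$\mathcal E'(\varphi')\le\mathcal E(\varphi)+\sum_{x\in W,\ a\in V'\setminus W}c'(x,a)(\varphi(x)-\varphi(o))^2\le C\mathcal E(\varphi).$$
Indeed, the sum has finitely many nonzero terms, and each is bounded by Cauchy–Schwarz along a fixed path from $o$ to $x$ in $G$. Thus $g\le Cg'$. By symmetry, $g\asymp g'$ uniformly in $s$.

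Take $s=(n+1)/(n+2)$, so that $s^n\ge e^{-1}$ and $s^{n+1}\le\frac12$. By the strong Markov property, any $n+1$ consecutive terms of $u$ sum to at most $U(n)$. Hence $e^{-1}U(n)\le g(s)\le2U(n)$. The same holds for $G'$, and the lemma follows. ∎

Lemma 7 compares only the partial sums of $u$ and $u'$. The next lemma shows that this is enough. It is in the spirit of the estimates of Kerman and Sawyer [10] for decreasing kernels.

**Lemma 8.** *Let $a$ and $b$ be nonnegative sequences. Suppose $a$ is nonincreasing and $\sum_{j\le n}a_j\le\sum_{j\le n}b_j$ for all $n$. Then*
$$\|f*a\|_k\le C_k\|f*b\|_k\qquad\text{for every sequence }f\ge0,$$
*where $C_k$ depends only on $k$.*

*Proof.* We use the following observation twice. Suppose the partial sums of one nonnegative sequence are dominated by those of another. Then the same inequality holds for their sums against any nonnegative nonincreasing weight, because the superlevel sets of the weight are initial segments.

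Let $k^*=k/(k-1)$, and let $\varphi\ge0$ be a function on $\mathbb Z$ with $\|\varphi\|_{k^*}\le1$. Let $\mathcal M\varphi(x)$ be the supremum of the averages of $\varphi$ over intervals containing $x$. The Hardy–Littlewood maximal inequality gives $\|\mathcal M\varphi\|_{k^*}\le C_k$.

Fix $i\ge0$ and put
$$\psi(n)=\sup_{r\ge n}\frac1{r+1}\sum_{j=0}^r\varphi(i+j).$$
Then $\psi$ is nonincreasing, $\psi(n)\le\mathcal M\varphi(i+n)$, and
$$\sum_{j\le r}\varphi(i+j)\le(r+1)\psi(r)\le\sum_{j\le r}\psi(j).$$
Apply the observation first with weight $a$ and then with weight $\psi$:
$$\sum_na_n\varphi(i+n)\le\sum_na_n\psi(n)\le\sum_nb_n\psi(n)\le\sum_nb_n\,\mathcal M\varphi(i+n).$$
Multiplying by $f(i)$ and summing over $i$ gives
$$\langle f*a,\varphi\rangle\le\langle f*b,\mathcal M\varphi\rangle\le C_k\|f*b\|_k .$$
Take the supremum over $\varphi$. ∎

**Proposition 9.** *We have $\Gamma(x,y)\asymp\Gamma'(x,y)$ uniformly over $x,y\in V\cap V'$.*

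*Proof.* By the spectral theorem, $u'_n=\int_{[-1,1]}\lambda^n\,d\nu(\lambda)$ for a positive measure $\nu$. So the sequence $(u'_{2\lfloor n/2\rfloor})_n$ is nonincreasing and dominates $u'$. Its partial sums are at most $2U'(n)\le CU(n)$, by Lemma 7. Lemma 8 and symmetry now give
$$\|f*u'\|_k\asymp\|f*u\|_k\qquad\text{uniformly over }f\ge0. \tag{1}$$

Let $B=(V\cap V')\setminus W$, a finite set, and let $\tau=\min\{n\ge0:X_n\notin W\}$. Started from $x\in V\cap V'$, the walk stopped at $\tau$ has the same law in both networks, and $X_\tau\in B$ if $\tau<\infty$. Thus the sequences
$$h_x^a(n)=\mathbb P_x(\tau=n,\ X_n=a),\qquad p^W_n(x,y)=\frac{\mathbb P_x(X_n=y,\ n<\tau)}{\pi(y)}$$
are the same in $G$ and $G'$.

Split a path from $x$ to $y$ at its first and last visits to the complement of $W$, and reverse the last piece. This gives
$$p(x,y)=p^W(x,y)+\sum_{a,b\in B}h_x^a*p(a,b)*h_y^b. \tag{2}$$

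Join $a$ and $b$ to $o$ by fixed paths of total length $m$. Then $p_{n+m}(a,b)\ge C^{-1}u_n$ and $u_{n+m}\ge C^{-1}p_n(a,b)$ for all $n$. Hence $\|f*p(a,b)\|_k\asymp\|f*u\|_k$ uniformly over $f\ge0$.

Equation (2) has a fixed finite number of terms, all nonnegative. Therefore
$$\|p(x,y)\|_k\asymp\|p^W(x,y)\|_k+\sum_{a,b\in B}\|h_x^a*h_y^b*u\|_k ,$$
uniformly in $x$ and $y$. The corresponding formula for $G'$ differs only in having $u'$ in place of $u$. By (1), $\|p(x,y)\|_k\asymp\|p'(x,y)\|_k$.

Finally, $\Gamma(x,y)=\pi(y)^k\|p(x,y)\|_k^k$, and $\pi=\pi'$ outside a finite set. ∎

*Proof of Theorem 1.* If $\Gamma$ is infinite, then so is $\Gamma'$. Both product chains then visit every diagonal state infinitely often, and the claims are immediate.

Suppose both kernels are finite. Lemma 5 and Proposition 9 give $\alpha(A)\asymp\alpha'(A)$ uniformly over finite $A\subset V\cap V'$. Increasing limits extend this to all $A\subset V\cap V'$.

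Each vertex hosts only finitely many collisions. So, for finite sets $F_j\uparrow W$, we have $\alpha_\infty=\lim_j\alpha(W\setminus F_j)$, and likewise in $G'$. Hence $\alpha_\infty\asymp\alpha'_\infty$.

Whether $\alpha_\infty$ vanishes does not depend on $o$, because the diagonal states communicate. The assertions about recurrent networks now follow from Lemmas 7 and 4. ∎

## 4. Proof of Theorem 2

The graph is a chain of blocks. In each block a walk chooses one of many lanes and takes an almost deterministic time to cross it. It then passes through a common meeting region and is soon held in one of many large traps.

In cases (a) and (b), all lanes take the same time, so the walks reach the meeting region together. In case (c), different lanes take different times, and the walks miss each other.

In this section $c$ and $C$ are universal constants. In particular, they do not depend on the block or on the trap sizes.

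### 4.1. The skeleton

When discussing block $n\ge1$, we write
$$K=2^n,\qquad N=K^8,\qquad q=N^3 .$$

Take vertices $o=b_0,b_1,b_2,\dots$. *Block $n$* consists of two full binary trees of depth $n$, rooted at $b_{n-1}$ and $b_n$, and $K$ disjoint paths called *lanes*. Lane $i$ joins the $i$-th leaves of the two trees. Its vertices are labelled $1,\dots,q^{N+1}$, starting with the leaf on the side of $b_n$. The vertices labelled $q^j$, for $1\le j\le N$, are the *lane sites*.

At each $b_n$ with $n\ge1$, also attach *broom $n$*. This is a full binary tree rooted at $b_n$ with $M$ leaves, each extended by a path of length $M$. The ends of these paths are the *tips*. Here $M=M_n$ is a power of 2 with
$$M\ge2^n\operatorname{dist}(b_n,b_{n+1})^2 .$$
The resistance from $b_n$ to the set of all tips is at most 2. The resistance to any single tip is at least $M$.

Call the resulting graph the *skeleton* $S$.

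### 4.2. The traps

A *trap of side $m\ge3$* is a torus $(\mathbb Z/m\mathbb Z)^3$ whose origin is identified with a vertex of $S$. Given integers $m_1,m_2,\ldots\ge3$, to be chosen below, form $G$ by attaching the following traps to $S$.

- **Level $2n-1$.** Put $m=m_{2n-1}$ and $\Theta=\Theta_n=m^3q^N$. At each lane site labelled $q^j$ in block $n$, attach a trap of side $mN^{N-j}$. It has $\Theta q^{-j}$ vertices. At $b_n$, attach the *meeting trap* $Q_n$, of side $mN^NK^2$. It has $\Theta K^6$ vertices.
- **Level $2n$.** At each tip of broom $n$, attach a trap of side $m_{2n}$.

To form $G'$, consider lane $i\in\{1,\dots,K\}$ of each block. In its traps with $j\le iK^7$, add all edges $\{z,z+(1,1,0)\}$. These tori become 8-regular instead of 6-regular.

The degree and distance assertions of Theorem 2 are clear. The pairs of edges leading from $b_n$ into block $n+1$ are disjoint cutsets. So $S$, $G$ and $G'$ are recurrent by the Nash-Williams criterion.

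Consider any of the four walks in Theorem 2, started at $o$. A *sojourn* at $v\in S$ is a maximal time interval spent in the set consisting of $v$ and its trap, if it has one. The successive vertices of the sojourns form an SRW on $S$, which we call the *skeleton walk*. Given the skeleton walk, the sojourn lengths are independent. For each type of walk, the law of a sojourn length depends only on $\deg_S(v)$ and the trap at $v$.

Let $\sigma_n$ be the hitting time of $b_n$. Let $\kappa_n$ be the start of the $n$-th sojourn at the tips of broom $n$. The first lane site of block $n$ to be visited has label $q^N$. By symmetry, its lane $I=I_n$ is uniform on $\{1,\dots,K\}$.

Let $E_n$ be the following event, which depends only on the skeleton walk.

- For $j=N,\dots,1$, after first reaching label $q^j$ of lane $I$, the walk hits label $q^{j-1}$ of that lane before label $q^{j+1}$.
- From its arrival at label 1 until time $\kappa_n$, the walk visits no lane site of block $n$ or block $n+1$.

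**Lemma 10.** $\mathbb P(E_n^c)\le C/K$.

*Proof.* By gambler's ruin, the first condition fails with probability at most $N/(q+1)$.

Let $B$ be the set of lane sites of blocks $n$ and $n+1$. Both $b_n$ and the vertices labelled 1 in block $n$ are separated from $B$ by $3K$ disjoint paths of length at least $q-1$. Their resistance to $B$ is thus at least $(q-1)/(3K)$.

By (F3), a walk from label 1 hits $B$ before $b_n$ with probability at most $3nK/(q-1)$. A walk from $b_n$ hits $B$ before the tips with probability at most $6K/(q-1)$. A walk from a tip must pass through $b_n$ to reach $B$. Hence the second condition fails with probability at most $9nK/(q-1)$. ∎

### 4.3. Choosing the trap sizes

Suppose $m_1,\dots,m_{s-1}$ have been chosen, and put $n=\lceil s/2\rceil$. Let $F_s$ consist of the traps of level less than $s$, together with the skeleton vertices reachable from $o$ without visiting $b_{n+1}$. This finite set is already determined. Choose an integer $L_s$ with
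$$|F_s|\operatorname{dist}(o,b_{n+1})\,L_s^{-1/2}\le2^{-s}. \tag{3}$$
Call a sojourn in a level-$s$ trap *long* if its length exceeds $L_s$.

As the side of a trap tends to infinity, the distribution function of its sojourn length converges pointwise to the one obtained by replacing the torus with $\mathbb Z^3$, with diagonals where appropriate. These lattices are transient. So the limiting length is infinite with probability at least $2c_0$, for a universal $c_0>0$. Let $\eta$ denote the limiting sojourn length at a tip. Its law does not depend on $n$.

Choose $m_s$ so large that the following hold for all four walks.

**(C1)** Each sojourn in a level-$s$ trap is long with probability at least $c_0$.

**(C2)** If $s=2n-1$, then
$$\Theta\ge Nq^{2N+2},\qquad \mathbb P(\Theta<\eta<\infty)<1/K,\qquad \mathbb P(J_n>\Theta)\le1/K.$$
Here $J_n$ is the total length of the sojourns before $\kappa_n$ at vertices with no trap or with a trap of level less than $s$.

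**(C3)** If $s=2n$, a sojourn at a tip of broom $n$ has length in $(\Theta_n,L_s]$ with probability at most $1/K$.

Condition (C2) can be met because $J_n$ is almost surely finite and its law depends only on $S$ and $m_1,\dots,m_{s-1}$. Conditions (C1) and (C3) can be met by the convergence above and the middle inequality in (C2). Later choices affect none of these conditions.

### 4.4. Arrival times

Put $\theta=(q-1)/(q+1)$ and
$$a_i=\begin{cases}6N&\text{for the SRW on }G,\\ N&\text{for the VSRW on }G',\\ 6N+2iK^7&\text{for the SRW and CSRW on }G'.\end{cases}$$

**Lemma 11.** $\mathbb P\big(|\sigma_n-\theta a_I\Theta|>\Theta K^5\big)\le C/K$.

*Proof.* Condition on $I=i$. Let $x_j$ be the vertex labelled $q^j$ in lane $i$. Let $D_j$ consist of its trap and the lane vertices with labels strictly between $q^{j-1}$ and $q^{j+1}$.

The parallel law gives $R(x_j,D_j^c)=\theta q^j$. A walk in the trap must hit $x_j$ before leaving $D_j$, so $g_{D_j}(x_j,y)=\theta q^j$ for every $y$ in the trap.

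Let $d_j\in\{1,6,8\}$ be the value of $\mu$ on this trap away from $x_j$. Then $\sum_jd_j=a_i$. By (F1), (F2), (F5) and (C2),
$$\mathbb E_{x_j}\tau_{D_j}=\theta d_j\Theta+O(q^{2N+2}),\qquad t_{D_j}\le C\Theta .$$

For $j=N,\dots,1$, take independent walks started at $x_j$ and stopped on leaving $D_j$. By the strong Markov property, we may let our walk follow these pieces in order from its first visit to $x_N$, until a piece exits at the wrong end.

The sum $\Sigma$ of the $N$ durations has mean $\theta a_i\Theta+O(\Theta)$. By (F2), its variance is at most $CK^8\Theta^2$. Chebyshev's inequality gives
$$\mathbb P\big(|\Sigma-\mathbb E\Sigma|>\Theta K^5/2\big)\le CK^{-2}.$$
On $E_n$ we have $0\le\sigma_n-\Sigma\le J_n$. Lemma 10 and (C2) finish the proof for large $n$. Small $n$ are absorbed into $C$. ∎

### 4.5. Proof of (a) and (b)

Let $X$ and $Y$ be the two walks, and write $Q=Q_n$ and $b=b_n$. In these cases $a_i$ does not depend on $i$. By Lemma 11, with probability at least $1-C/K$,
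$$\delta:=|\sigma_n^X-\sigma_n^Y|\le2\Theta K^5=2|Q|/K .$$
In discrete time we also require $\delta$ to be even. This has probability at least $\frac12$, since the two hitting times are independent and identically distributed.

Condition on hitting times satisfying these requirements, with $\sigma_n^X\le\sigma_n^Y$, say. Let $\tilde X$ and $\tilde Y$ be the walks after their respective hitting times, killed on leaving $Q$. They are independent and start at $b$.

Let $Z$ be the measure of the set of $t\ge0$ with $\tilde X_{t+\delta}=\tilde Y_t\in Q$. Each such $t$ gives a collision of $X$ and $Y$. By reversibility and Cauchy–Schwarz,
$$\mathbb EZ\ge\int_0^\infty p^Q_{2t+\delta}(b,b)\,dt\ge\frac1{\mu(Q)}\int_0^\infty\mathbb P_b(\tau_Q>t+\delta/2)^2\,dt .$$

Exactly six edges leave $Q$, all at $b$, so $\mathbb E_b\tau_Q=\mu(Q)/6$. By (F5), $\max_{y\in Q}R(y,Q^c)\le C$, and hence $t_Q\le C\mu(Q)$. Now (F2) gives $\mathbb P_b(\tau_Q>\mu(Q)/12)\ge c$. For large $n$ we have $\delta/2\le\mu(Q)/24$, so $\mathbb EZ\ge c$. Lemma 6 then gives $\mathbb P(Z>0)\ge c$.

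Thus the probability of a collision in $Q_n$ is bounded below for large $n$. By Fatou's lemma, with positive probability there are collisions in infinitely many $Q_n$. Lemma 4 proves (a) and (b).

### 4.6. Proof of (c)

For each walk, let $\xi_s$ be the start of its first long sojourn in a level-$s$ trap. We show that each of the following four statements fails with summable probability.

**(i)** *Both walks satisfy $E_n$ and $\xi_{2n-1}<\sigma_n<\xi_{2n}\le\kappa_n$.*

On $E_n$, at least $n$ sojourns at lane sites of block $n$ precede $\sigma_n$. Also, $n$ sojourns at tips of broom $n$ start by time $\kappa_n$. By (C1) and Lemma 10, the failure probability is at most $4(1-c_0)^n+C/K$.

**(ii)** *With $n=\lceil s/2\rceil$, there is no collision in $F_s$ during $[L_s,\sigma^X_{n+1})$.*

By (F1), $X$ spends expected time at most $12|F_s|\operatorname{dist}(o,b_{n+1})$ in $F_s$ before $\sigma_{n+1}^X$. Apply (F4) to the independent walk $Y$, and use (3). The expected total duration of the collisions in question is then at most $C2^{-s}$.

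In discrete time this bounds the failure probability. For the CSRW, both walks stay put after the first such collision for a time of mean $\frac12$, so we lose only a factor of 2.

**(iii)** *No tip of broom $n$ is visited both by $X$ before $\sigma^X_{n+1}$ and by $Y$ before $\sigma^Y_{n+1}$.*

By (F3), each walk visits a given tip before $b_{n+1}$ with probability at most $\operatorname{dist}(b_n,b_{n+1})/M$. Squaring and summing over the $M$ tips bounds the failure probability by $2^{-n}$.

**(iv)** *We have $I_n^X\ne I_n^Y$, and the intervals $[\sigma_n^X,\xi_{2n}^X]$ and $[\sigma_n^Y,\xi_{2n}^Y]$ are disjoint.*

The lanes agree with probability $1/K$. So, by Lemma 11, outside an event of probability $C/K$ they differ and
$$|\sigma_n^X-\sigma_n^Y|\ge2\theta\Theta K^7-2\Theta K^5>\Theta K^7 .$$
It therefore suffices to show that $\xi_{2n}-\sigma_n\le\Theta K^7$ for each walk, except with summable probability. Under (i), the interval $[\sigma_n,\xi_{2n})$ is made up of three kinds of sojourn.

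- *Sojourns at vertices without traps.* By (C2), these total at most $\Theta$, except with probability $1/K$.
- *At most $n-1$ sojourns at tips, none of them long.* By (C3), each has length at most $\Theta$, except with total probability $n/K$.
- *Sojourns in $Q_n$.* By (F1), a walk from $b_n$ spends expected time at most $2\mu(Q_n)$ in $Q_n$ before reaching a tip. So the expected time in $Q_n$ before $\kappa_n$ is at most $Cn\Theta K^6$. This time exceeds $\Theta K^7/2$ with probability at most $Cn/K$.

Since $n\le K^7/2$ and $K=2^n$, the required bound follows.

**Conclusion.** By Borel–Cantelli, almost surely (i)–(iv) hold for all large indices. We consider only such indices from now on.

By (i), for each walk $\xi_s$ increases to infinity, and no trap of level greater than $s$ is entered before $\xi_s$. Also $\xi_{s+1}<\sigma_{\lceil s/2\rceil+1}$. Put $\zeta_s=\min(\xi_s^X,\xi_s^Y)$. We claim that
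$$\text{there is no collision in a level-}s\text{ trap before time }\zeta_{s+1}. \tag{4}$$
For $s=2n$ this follows from (iii). For $s=2n-1$ it follows from (iv). Indeed, before $\xi_{2n}$ each walk enters lane traps of block $n$ only in its own lane, and it is in $Q_n$ only during $[\sigma_n,\xi_{2n}]$.

Suppose there is a collision at a vertex $y$ at a time $t\in[\zeta_s,\zeta_{s+1})$. Then $y$ lies in $F_s$ or in a trap of level $s$ or $s+1$. Applying (4) to $s$ and to $s+1$ excludes these traps, so $y\in F_s$.

By (ii), $t<L_s$. But then the walk that began a long sojourn at time $\zeta_s$ is still in its level-$s$ trap, which contradicts (4).

Hence the set of collision times is almost surely bounded. This proves (c) and completes the proof of Theorem 2. ∎

## 5. Proof of Theorem 3

Let $r_1=2$ and $r_{n+1}=r_n^3$. Form $H$ from the half-line $\{0,1,2,\dots\}$ by rooting a full binary tree of depth $r_n$ at each vertex $r_n$. Take $v=0$. Both $H$ and $\mathrm{Comb}_v(\mathbb Z,H)$ have degrees at most 4. Both are recurrent, being subgraphs of $\mathbb Z^2$ with finite trees attached. Start the walks at $o=(0,0)$.

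Fix a large $n$, and put $r=r_n$ and $\ell=16r$, so that $\ell^2<r_{n+1}$. For $w\in H$, let $h(w)$ be the nearest vertex of the half-line. Set
$$D=\{(x,w):|x|<\ell,\ h(w)<\ell^2\}.$$
Let $A=A_n$ be the union of the $n$-th binary trees in the copies of $H$ with $|x|\le r$. Then $|A|\ge r2^r$.

The function $(1-|x|/\ell)_+(1-h(w)/\ell^2)_+$ equals 1 at $o$, vanishes off $D$, and has energy at most $4/\ell$. Hence $g_D(o,o)\ge\ell/4=4r$. The function $g_D(o,\cdot)$ is the potential of a unit current, so it changes by at most 1 across an edge. Every $y\in A$ is within distance $3r$ of $o$, so $g_D(o,y)\ge r$. Therefore
$$\sum_{t\ge0}\sum_{y\in A}\mathbb P_o(X_t=y,\ t<\tau_D)\ge r|A| . \tag{5}$$

Every vertex $y$ of a binary tree in $D$ satisfies $R(y,D^c)\le2r+\ell=18r$, and there are at most $C|A|$ such vertices. The other vertices of $D$ number at most $2\ell^3$ and satisfy $R(y,D^c)\le\ell^2$. By (F2),
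$$t_D\le Cr|A|+C\ell^5\le Cr|A| .$$

Take $T=C_1r|A|$, with $C_1$ a large integer independent of $n$. The terms of (5) with $t\ge T$ sum to at most
$$\mathbb E_o(\tau_D-T)_+\le2t_D^2/T\le r|A|/2 .$$

Let $Z$ count the collisions in $A$ before either walk leaves $D$. By Cauchy–Schwarz,
$$\mathbb EZ\ge\sum_{t<T}\sum_{y\in A}\mathbb P_o(X_t=y,\ t<\tau_D)^2\ge\frac{(r|A|/2)^2}{T|A|}=\frac r{4C_1}.$$
Since $R(y,D^c)\le18r$ on $A$, Lemma 6 bounds the probability of a collision in $A_n$ from below, uniformly in large $n$. The sets $A_n$ are disjoint. Fatou's lemma and Lemma 4 now give infinitely many collisions almost surely. ∎
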